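\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.4cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{span}

\begin{document}

\title[On the convergence of Cauchy problems in non-Hilbert spaces]{On the convergence of Cauchy problems generated by accretive operators in non-Hilbert spaces}
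\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions of $u'\in -Au$ for an m-accretive operator $A$ with a zero in a real Banach space. The convergence theorems of Pazy, of Nevanlinna and Reich, and of Xu rest on a `convergence condition' for $A$. We show that the geometry of the space can take the place of this condition. Let $1<p<\infty$ and $p\neq2$. In $\ell^p$, every solution converges weakly, with no further assumption on $A$. In $L^p$, and in a general class of uniformly convex and uniformly smooth spaces, we prove a nonlinear zero--two law. It gives the same conclusion for all Lipschitz and semilinear parabolic problems, and it leads to a necessary and sufficient condition for such problems to have uniform rates of strong convergence. For precompact orbits, we characterize the spaces in which the law yields convergence as those without a $1$-complemented Euclidean plane. For Lipschitz operators on $L^p$, we also obtain the universal rate $\norm{u'(t)}=O(t^{-1/(2p)})$. None of this holds for $p=2$.
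\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a dissipative evolution equation is to decide whether its solutions come to rest. We study it for the initial value problem
\[
\begin{cases}
u'(t)\in -Au(t),\quad t>0,\\
u(0)=x
\end{cases}
\tag{$*$}
\]
in a real Banach space $X$, where $A:X\to2^X$ is m-accretive and has a zero (see Section \ref{sec:prelim} for the definitions). The mild solutions of $(*)$ are the orbits of the nonexpansive semigroup $\mathcal S=\{S(t)\mid t\geq0\}$ on $\overline{\dom A}$ constructed by Crandall and Liggett \cite{CL}. All orbits are bounded, but the rotations of the Euclidean plane show that they need not converge.

The classical theory excludes this example by hypotheses on $A$. One such hypothesis was introduced in Hilbert spaces by Pazy \cite{Pazy}. Write $J$ for the duality map and $P$ for the nearest point projection onto $A^{-1}0$. Then $A$ satisfies the \emph{convergence condition} if, for all bounded sequences $(x_n,y_n)\subseteq A$,
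\[
\lim_{n\to\infty}\langle y_n,J(x_n-Px_n)\rangle=0\quad\Longrightarrow\quad\liminf_{n\to\infty}\norm{x_n-Px_n}=0.
\]

\begin{theorem}[Nevanlinna and Reich \cite{NR}]\label{thm:NR}
In a uniformly convex and uniformly smooth space, the convergence condition implies that every orbit of $\mathcal S$ converges strongly to a zero of $A$.
\end{theorem}

Xu \cite{Xu} extended this to almost-orbits, and Pinto and Pischke \cite{PP} made both results quantitative. Their rate of convergence for $S(t)x$ depends only on a modulus for the convergence condition and on norm bounds for $x$ and for an element of $Ax$. Further rates for continuous-time systems were recently given by Freund and Pischke \cite{FP}. Other known criteria, which give weak convergence, ask that $A$ be a subdifferential in a Hilbert space \cite{Bruck75} or that $A=\Id-T$ with $T$ nonexpansive \cite{BB,BBR}. All of these criteria work equally well in Hilbert spaces, so none of them profits from a non-Euclidean norm.

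A second line of work starts from the observation that a norm may leave no room for rotations. It goes back to Lyubich's study \cite{Lyu} of linear contractions in finite dimensions. Sine \cite{Sine} obtained nonlinear periodicity results, among them some for special classes of maps on $L^p$. The two results closest to ours are the following. A subspace is called \emph{$1$-complemented} if it is the range of a linear projection of norm one.

\begin{theorem}[Lemmens and van Gaans \cite{LG}]\label{thm:LG}
Let $X$ be a finite-dimensional strictly convex space without a $1$-complemented Euclidean plane. Then every bounded orbit of a nonexpansive map $X\to X$ converges to a periodic orbit.
\end{theorem}

\begin{theorem}[Gl\"uck \cite{Gl}]\label{thm:Gl}
Let $1<p<\infty$ and $p\neq2$. Every eventually norm continuous $C_0$-semigroup of linear contractions on a real $L^p$-space converges strongly as $t\to\infty$.
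\end{theorem}

The first theorem needs finite dimension and the second needs linearity. We prove convergence theorems for $(*)$ which need neither, and which do not assume the convergence condition. Let $1<p<\infty$ and $p\neq2$.

\begin{enumerate}[(1)]
\item In $\ell^p$, every orbit of every m-accretive operator with a zero converges weakly to a zero (Theorem \ref{thm:lp}). The convergence is strong if the resolvents are compact, but not in general.
\item In $L^p$, transport equations have periodic solutions. Here we prove a \emph{zero--two law} (Theorems \ref{thm:02} and \ref{thm:conv}). Either $\norm{S(t+h)x-S(t)x}\to0$ for all $x$ and $h$, and all orbits converge weakly, or there are arbitrarily small $h>0$ such that, on some fixed bounded set and for all $t$, the map $S(t+h)-S(t)$ has the largest possible Lipschitz constant $2$. The second alternative never occurs for Lipschitz or semilinear parabolic problems. The law holds in every uniformly convex and uniformly smooth space whose ultrapower has no $1$-complemented Euclidean plane. For precompact orbits, we find the exact condition on the space (Theorem \ref{thm:char}).
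\item When the second alternative fails, uniform rates of strong convergence as in \cite{PP} exist if and only if approximate zeros of $A$ are close to zeros (Theorem \ref{thm:exact}). This is strictly weaker than the convergence condition.
\item If $A$ is Lipschitz on bounded subsets of $L^p$, every solution satisfies $\norm{u'(t)}=O(t^{-1/(2p)})$, with a constant depending only on $p$, a Lipschitz constant and a norm bound (Theorem \ref{thm:rate}).
\end{enumerate}

The name in (2) comes from the zero--two law of Ornstein and Sucheston \cite{OS} for positive linear operators. No order structure is involved here.

The proofs of (1)--(3) pass to the limiting dynamics of an orbit in an ultrapower. These dynamics are affine, by an argument due to Edelstein \cite{Ed} and Bruck \cite{Bruck81}. Averaging derivatives as in Lindenstrauss \cite{Lin}, we extend them to linear contractions of the whole ultrapower. These contractions need not form a semigroup, or depend continuously on time. We recover both properties by compressing them to the smallest $1$-complemented subspace containing the dynamics (for such subspaces compare Calvert \cite{Cal}). The last step in (2), from a largest frequency to a Euclidean plane, is in the spirit of \cite{Gl,Lyu}. The proof of (4) is elementary and independent of the others. It shows that a solution must dissipate whenever its value at a point of the measure space crosses the same level twice.

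Section \ref{sec:prelim} collects the preliminaries. Section \ref{sec:cond} introduces the conditions on the space and on the semigroup, together with examples which delimit the results. The convergence theorems are proved in Section \ref{sec:asym} and their quantitative versions in Section \ref{sec:quant}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convexity, smoothness and ultrapowers}
All spaces are real, and $X$ is always a uniformly convex and uniformly smooth Banach space. In particular $X$ is reflexive, and the duality map $J:X\to X^*$, determined by $\langle x,Jx\rangle=\norm x^2=\norm{Jx}^2$, is single-valued. We write $B_r$ for the open ball of radius $r$ about $0$, and $\Lip(F;B)$ for the Lipschitz constant of a map $F$ on a set $B$. The word \emph{contraction} is reserved for linear operators of norm at most one. If $T$ is a contraction and $\norm{Tv}=\norm v$, then
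\begin{equation}\label{eq:adj}
T^*J(Tv)=Jv,
\end{equation}
since the left side has norm at most $\norm v$ and takes the value $\norm v^2$ at $v$.

Fix a free ultrafilter $\U$ on $\N$. The ultrapower $X_\U$ consists of the classes $[x_n]$ of bounded sequences, normed by $\lim_\U\norm{x_n}$. It is again uniformly convex and uniformly smooth, and its dual is $(X^*)_\U$. An ultrapower of an $L^p$-space is an $L^p$-space. For these facts see \cite{Hei}. A map $F:X\to X$ which is Lipschitz induces a map $[x_n]\mapsto[Fx_n]$, whose Lipschitz constant on $B_r$ is at most $\Lip(F;B_r)$.

\subsection{Accretive operators and their semigroups}
An operator $A:X\to2^X$, identified with its graph, is \emph{accretive} if $\langle y-y',J(x-x')\rangle\geq0$ for all $(x,y),(x',y')\in A$. Equivalently, the resolvents $J^A_\lambda=(\Id+\lambda A)^{-1}$, $\lambda>0$, are single-valued and nonexpansive. It is \emph{m-accretive} if the resolvents are also defined on all of $X$. From now on, $A$ is m-accretive with $A^{-1}0\neq\emptyset$, and $C=\overline{\dom A}$. The semigroup generated by $A$ is
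\[
S(t)x=\lim_{n\to\infty}\big(J^A_{t/n}\big)^nx\qquad(x\in C).
\]
We use the following standard facts \cite{Bar}. The maps $S(t):C\to C$ are nonexpansive and fix the zeros of $A$, and orbits are continuous. We have $J^A_\lambda x\to x$ as $\lambda\to0$ for $x\in C$, and $\norm{S(t)x-S(s)x}\leq|t-s|\norm v$ for $v\in Ax$. Finally, B\'enilan's inequality
\[
\norm{S(t)y-x}\leq\norm{y-x}+\int_0^t[S(s)y-x,-v]\,ds
\]
holds for $y\in C$ and $(x,v)\in A$, where $[a,b]=\inf_{\lambda>0}(\norm{a+\lambda b}-\norm a)/\lambda$. If the resolvents map bounded sets to precompact sets, then all orbits are precompact \cite{DS}. The next lemma is also well known.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item The set $C$ is convex, and there is a nonexpansive retraction $R:X\to C$.
\item For $y\in C$ we have $\norm{y-J^A_1y}\leq3\sup_{0\leq s\leq1}\norm{S(s)y-y}$. In particular, the common fixed points of $\mathcal S$ are the zeros of $A$.
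\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $m$ be the midpoint of $x,y\in C$. As $\lambda\to0$, the upper limits of $\norm{J^A_\lambda m-x}$ and $\norm{J^A_\lambda m-y}$ are at most $\frac12\norm{x-y}$. Uniform convexity gives $J^A_\lambda m\to m$, so $m\in C$. Thus $C$ is convex and weakly closed, and we can take for $Rx$ the weak limit of $J^A_{1/n}x$ along $\U$.

(ii) Let $\eta$ be the supremum, and put $x=J^A_1y$, $v=y-x\in Ax$ and $d=\norm v$. For $s\leq1$ we have $[S(s)y-x,-v]\leq\norm{S(s)y-y}-\norm{S(s)y-x}\leq2\eta-d$. B\'enilan's inequality with $t=1$ gives $d-\eta\leq d+2\eta-d$.
\end{proof}

\subsection{Weak convergence of orbits}
We rely on the nonlinear ergodic theorem in the following form.

\begin{theorem}[Bruck \cite{Bruck79}]\label{thm:Bruck}
Let $K$ be a bounded closed convex subset of a uniformly convex space with Fr\'echet differentiable norm, let $T:K\to K$ be nonexpansive and let $x\in K$. Then $\frac1m\sum_{k<m}T^{n+k}x$ converges weakly to a fixed point of $T$ as $m\to\infty$, uniformly in $n$.
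\end{theorem}

\begin{lemma}\label{lem:tauber}
Let $u(t)=S(t)x$ with $x\in C$. Suppose that $f(u(t+h)-u(t))\to0$ as $t\to\infty$ for all $h>0$ and all $f$ in a subset of $X^*$ with dense span. Then $u(t)$ converges weakly to a zero of $A$. If the orbit is precompact, the convergence is strong.
\end{lemma}
\begin{proof}
As $u$ is bounded, the hypothesis holds for all $f\in X^*$. As $\norm{u(t+h)-u(t)}\leq\norm{u(h)-x}$, the orbit is uniformly continuous, so the hypothesis holds uniformly for $h$ in bounded intervals. Fix $h>0$ and apply Theorem \ref{thm:Bruck} to $S(h)$ on the intersection of $C$ with a closed ball about a zero. Let $y_h$ be the resulting fixed point. For fixed $m$, the difference between $u(nh)$ and the $m$-th mean starting at $u(nh)$ tends weakly to $0$ as $n\to\infty$. Hence $u(nh)$, and then $u(t)$, converges weakly to $y_h$. So $y_h$ does not depend on $h$, and it is a zero by Lemma \ref{lem:basic}. The last claim is immediate.
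\end{proof}

\section{Conditions on the space and on the semigroup}\label{sec:cond}

\subsection{Euclidean planes}
Let $\ell^p_n$ denote $\R^n$ with the $p$-norm. A \emph{Euclidean plane} in $X$ is a subspace linearly isometric to $\ell^2_2$.

\begin{definition}
We put
\[
\gamma(X)=\inf\big\{\norm i\norm q\mid i:\ell^2_2\to X\text{ and }q:X\to\ell^2_2\text{ are linear and }qi=\Id\big\}\in[1,\infty].
\]
\end{definition}

If $X$ has a $1$-complemented Euclidean plane, then $\gamma(X)=1$. In finite dimensions the converse holds by compactness.

\begin{lemma}\label{lem:gamma}
We have $\gamma(X_\U)\geq\gamma(X)$, and $\gamma(X)=1$ if and only if $X_\U$ has a $1$-complemented Euclidean plane. Moreover, $\gamma(L^p(\mu))>1$ for every measure $\mu$ and every $1<p<\infty$ with $p\neq2$.
\end{lemma}
\begin{proof}
Let $i,q$ be as in the definition of $\gamma(X_\U)$. Since $(X_\U)^*=(X^*)_\U$, they are induced by operators $i_n,q_n$ for $X$. By compactness of the unit circle, $\norm{i_n}\to\norm i$, $\norm{q_n}\to\norm q$ and $q_ni_n\to\Id$ along $\U$. Replacing $q_n$ by $(q_ni_n)^{-1}q_n$ gives $\gamma(X)\leq\norm i\norm q$. Conversely, if $\gamma(X)=1$, a minimizing sequence with $\norm{i_n}=1$ induces a $1$-complemented Euclidean plane in $X_\U$.

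The range of a contractive projection on an $L^p$-space is isometric to an $L^p$-space \cite{BL}. As $\ell^p_2$ is not Euclidean for $p\neq2$, the last claim follows.
\end{proof}

\subsection{The gap condition and regularity}
The difference of two nonexpansive maps has Lipschitz constant at most $2$. Our condition on the semigroup asks for any improvement of this trivial bound.

\begin{definition}
The semigroup $\mathcal S$ satisfies the \emph{gap condition} if for every bounded $B\subseteq C$ there is an $h_0>0$ such that
\[
\forall h\in(0,h_0]\ \exists t\geq0\ \big(\Lip(S(t+h)-S(t);B)<2\big).
\]
\end{definition}

The following notion is taken from Kohlenbach, L\'opez-Acedo and Nicolae \cite{KLN}.

\begin{definition}
A \emph{modulus of regularity} for $A$ is a function $\Theta:\N\times\N\to\N$ such that, for all $K,k\in\N$ and all $(x,y)\in A$ with $\norm x\leq K$,
\[
\norm y\leq\frac1{\Theta(K,k)+1}\quad\Longrightarrow\quad\norm{x-Px}\leq\frac1{k+1}.
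\]
We call $A$ \emph{regular} if it has such a modulus.
\end{definition}

Equivalently, $\norm{x_n-Px_n}\to0$ for all bounded $(x_n,y_n)\subseteq A$ with $y_n\to0$. Applying the convergence condition to subsequences shows that it implies regularity. The converse fails for the generator of the plane rotations.

\subsection{Examples for operators and their semigroups}
Write $\rho(x_1,x_2)=(-x_2,x_1)$.

\begin{example}[Lipschitz and semilinear problems]\label{ex:semi}
Suppose that $A=A_0+F$, where $-A_0$ generates a $C_0$-semigroup of contractions which is norm continuous for $t>0$, and $F:X\to X$ is Lipschitz on bounded sets. Then $\mathcal S$ satisfies the gap condition. Indeed, the orbits starting in a bounded set $B$ stay in a bounded set, on which $F$ is $L$-Lipschitz, say. With $\theta_h(s)=\norm{e^{-(s+h)A_0}-e^{-sA_0}}$, the variation of constants formula gives
\[
\Lip(S(1+h)-S(1);B)\leq\theta_h(1)+L\int_0^1\theta_h(s)\,ds+Lh\longrightarrow0\qquad(h\to0).
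\]
This covers the case $A_0=0$. It also covers reaction--diffusion systems $u_t=\Delta u-\Phi(\xi,u)$ with Dirichlet conditions in the $L^p$-space $L^p(\Omega;\ell^p_n)$. Here $\Omega\subseteq\R^d$ is any open set, $\Phi$ is measurable, and the maps $\Phi(\xi,\cdot)$ are accretive on $\ell^p_n$, uniformly Lipschitz and vanish at $0$.
\end{example}

\begin{example}[Failure of the convergence condition]\label{ex:fail}
On $\ell^p_2$, let $A=\rho+c\,\Id$ with $c=-\min_{\norm x=1}\langle\rho x,Jx\rangle$. This operator is m-accretive and invertible, hence regular, and it falls under Example \ref{ex:semi}. But $\langle Ax,Jx\rangle=0$ for some unit vector $x$, so the convergence condition fails. Also, $A$ is not a positive multiple of $\Id-T$ for a nonexpansive $T$, since strict convexity would then give $Ax=0$.
\end{example}

\begin{example}[Rotations]\label{ex:rot}
Let $Q$ be a contractive projection of $X$ onto a Euclidean plane $E$, identified with $\ell^2_2$. Put $Ax=\rho x+\ker Q$ for $x\in\dom A=E$. Then $J^A_\lambda=(\Id+\lambda\rho)^{-1}Q$, so $A$ is m-accretive with compact resolvents. The semigroup $e^{-t\rho}$ on $E$ satisfies the gap condition, and its nonzero orbits do not converge.
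\end{example}

\begin{example}[Transport]\label{ex:transport}
The operator $A=d/d\xi$ on $L^p(\R/2\pi\mathbb Z)$ is regular and has compact resolvents. It generates the translations, which have nonconstant periodic orbits. The functions $\cos k\xi$ show that $\norm{S(t+\pi/k)-S(t)}=2$.
\end{example}

\begin{example}[Escape of mass]\label{ex:escape}
Represent $\ell^p$ as the space of sequences $(f_k)_{k\geq1}$ with $\norm f^p=\sum_k|f_k|^p/k<\infty$. Let $(Af)_k=k(f_k-f_{k-1})$ on its maximal domain, where $f_0=0$. The equation $f+\lambda Af=g$ can be solved recursively. Multiplying by $|f_k|^{p-2}f_k/k$ and summing gives $\norm f\leq\norm g$, because $(f_k-f_{k-1})|f_k|^{p-2}f_k\geq(|f_k|^p-|f_{k-1}|^p)/p$. So $A$ is m-accretive. The orbit $f_k(t)=ke^{-t}(1-e^{-t})^{k-1}$ tends weakly to $0$, while $\norm{f(t)}^p\to\int_0^\infty y^{p-1}e^{-py}\,dy>0$.
\end{example}

\section{Results on the asymptotic behavior of semigroups and their almost-orbits}\label{sec:asym}

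It is convenient to work with maps on the whole space. A \emph{normalized semigroup} on $X$ is a family of nonexpansive maps $T(t):X\to X$, $t\geq0$, with $T(t+s)=T(t)T(s)$ and $T(t)0=0$. We do not require that $T(0)=\Id$, or any continuity in $t$. After a translation we may assume that $0\in A0$. Then $T(t)=S(t)R$ is a normalized semigroup which extends $\mathcal S$, and
\begin{equation}\label{eq:ext}
\Lip(T(t+h)-T(t);B_r)\leq\Lip(S(t+h)-S(t);C\cap B_r).
\end{equation}

\subsection{Linearization of the limiting dynamics}
We need three general lemmas. In each of them, $Z$ is a uniformly convex Banach space. The first is known (compare \cite{Bruck81,Ed}).

\begin{lemma}\label{lem:affine}
Let $F:Z\to Z$ be nonexpansive and preserve the distances between the points of a set $D$. Then $F(\sum\lambda_ix_i)=\sum\lambda_iFx_i$ for all convex combinations of points $x_i\in D$. If also $0\in D$ and $F0=0$, then $\norm{\sum c_iFx_i}\leq\norm{\sum c_ix_i}$ for all $c_i\in\R$ and $x_i\in D$.
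\end{lemma}
\begin{proof}
We use induction on the number $n$ of points, for all $D$ at once. For $n=2$ the claim follows from strict convexity. For $n>2$ and $\lambda_n<1$, put $y_i=(1-\lambda_n)x_i+\lambda_nx_n$ for $i<n$. Then $Fy_i=(1-\lambda_n)Fx_i+\lambda_nFx_n$, so $F$ preserves the distances between the $y_i$. Now apply the induction hypothesis to $\sum_{i\leq n}\lambda_ix_i=\sum_{i<n}\frac{\lambda_i}{1-\lambda_n}y_i$. For the second claim, write a small positive multiple of $\sum c_ix_i$ as a difference of two points of $\conv D$.
\end{proof}

The second lemma is a variant of the method of \cite{Lin}. It is essential that the construction is linear in $F$.

\begin{lemma}\label{lem:lin}
Let $0<r'<r$, and let $K\neq\{0\}$ be a convex set with $0\in K\subseteq B_{r'}\subseteq Z$. There is a linear map $F\mapsto F^\flat$ from the Lipschitz maps $B_r\to Z$ to the bounded operators on $Z$ such that:
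\begin{enumerate}[(i)]
\item $\norm{F^\flat}\leq\Lip(F;B_r)$;
\item if $F$ agrees on $K$ with a linear map $U:\lin K\to Z$, then $F^\flat=U$ on $\lin K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the triples $\alpha=(D,M,n)$, where $D\subseteq K$ is finite and contains $0$ and a nonzero point, $M\supseteq D$ is a finite-dimensional subspace, and $n\geq1$. They form a directed set under the componentwise order. Given $\alpha$, the set $\conv D$ has nonempty interior in $\lin D$. So we can choose a smooth probability density $\varphi$ on $\lin D$ supported in $\conv D$. Choose $0<\eps<r-r'$ with $\eps\norm{\partial_v\varphi}_{L^1}\leq\norm v/n$ for all $v\in\lin D$, and a smooth probability density $\psi$ on $M$ supported in $B_\eps$. The function
\[
x\mapsto\int_M\int_{\lin D}F(x+y+z)\,\varphi(y)\psi(z)\,dy\,dz
\]
is continuously differentiable near $0$ in $M$, with Lipschitz constant at most $\Lip(F;B_r)$. Let $F_\alpha:M\to Z$ be its derivative at $0$. It depends linearly on $F$, and $\norm{F_\alpha}\leq\Lip(F;B_r)$. For $v\in\lin D$,
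\[
F_\alpha v=-\iint F(y+z)\,\partial_v\varphi(y)\psi(z)\,dy\,dz .
\]
In the situation of (ii) we have $-\int F(y)\,\partial_v\varphi(y)\,dy=Uv$, and so $\norm{F_\alpha v-Uv}\leq\Lip(F;B_r)\norm v/n$. Define $F^\flat x$ as the weak limit of $F_\alpha x$ along a fixed ultrafilter which contains all tails of the directed set.
\end{proof}

\begin{lemma}\label{lem:env}
For every closed subspace $V\subseteq Z$ there is a contractive projection $Q$ of $Z$ onto a subspace $Y\supseteq V$ with the following properties.
\begin{enumerate}[(i)]
\item A contraction $Y\to Z$ which fixes $V$ pointwise also fixes $Y$ pointwise.
\item If $G_h:Y\to Z$ are contractions and $G_hv\to v$ as $h\to0$ for all $v\in V$, then $G_hy\to y$ for all $y\in Y$.
\item Let $U$ be a $C_0$-group of isometries of $V$ such that each $U(t)$, $t\in\R$, extends to a contraction $L(t)$ of $Z$. Then $G(t)=QL(t)|_Y$ is a $C_0$-group of isometries of $Y$. It does not depend on the choice of the extensions.
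\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of contractions of $Z$ which fix $V$ pointwise, and put $Y=\bigcap_{T\in\Sigma}\Fix T$. For $T_1,\dots,T_m\in\Sigma$, strict convexity shows that the fixed space of $\frac1m\sum T_i$ is $\bigcap_i\Fix T_i$. By the mean ergodic theorem, it is the range of a contractive projection. Let $Q$ be a cluster point, in the weak operator topology, of the net of these projections, indexed by the finite subsets of $\Sigma$. Then $Q$ is a contraction which fixes $Y$ and maps $Z$ into $Y$.

(i) If $G$ is such a contraction, then $GQ\in\Sigma$, so $Gy=GQy=y$ for $y\in Y$.

(ii) By (i), every weak operator cluster point of $G_h$ fixes $Y$. So $G_hy\to y$ weakly. Since $\norm{G_hy}\leq\norm y$, uniform convexity gives convergence in norm.

(iii) The contractions $G(t)G(-t)$ and $G(-s-t)G(s)G(t)$ fix $V$, so they are the identity of $Y$. The same holds for $G(-t)G'(t)$ if $G'$ comes from other extensions. Strong continuity follows from (ii).
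\end{proof}

\begin{proposition}\label{prop:limit}
Let $T$ be a normalized semigroup on $X$, let $u(t)=T(t)x$ be a continuous orbit, let $r>\norm x$, and let $t_n\to\infty$. Put
\[
Z=X_\U,\qquad w(s)=[u(t_n+s)]\quad(s\in\R),\qquad V=\overline{\lin}\,w(\R).
\]
Then there is a $C_0$-group $U$ of isometries of $V$ with $U(t)w(s)=w(s+t)$. Moreover, there are contractions $L(t)$ of $Z$, $t\geq0$, such that $L(t)|_V=U(t)$ and
\begin{equation}\label{eq:Lbound}
\norm{L(t+h)-L(t)}\leq\Lip(T(t+h)-T(t);B_r)\qquad(t,h\geq0).
\end{equation}
If $u$ has precompact range, the same holds with $Z=X$ and $w(s)=\lim_\U u(t_n+s)$, and $w$ is Bohr almost periodic.
\end{proposition}
\begin{proof}
The functions $\norm{u(t)}$ and $\norm{u(t+s)-u(t+s')}$ are nonincreasing in $t$. So they converge, and $u$ and $w$ are uniformly continuous.

\smallskip\noindent\textbf{Claim:} For finitely many $c_i,s_i\in\R$, the function $\psi(t)=\norm{\sum c_iu(t+s_i)}$ converges as $t\to\infty$.

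\smallskip\noindent\textbf{Proof of the claim:} Choose $a_n\to\infty$ and $b_n\geq0$ with $\psi(a_n)\to\liminf\psi$ and $\psi(a_n+b_n)\to\limsup\psi$. The map $[y_n]\mapsto[T(b_n)y_n]$ is nonexpansive on $X_\U$ and fixes $0$. By the first paragraph, it preserves the distances between $0$ and the points $[u(a_n+s_i)]$. Lemma \ref{lem:affine} gives $\limsup\psi\leq\liminf\psi$.\hfill$\blacksquare$

\smallskip
By the claim, $\norm{\sum c_iw(s_i+t)}$ does not depend on $t\in\R$. Hence $U(t)w(s)=w(s+t)$ defines a group of linear isometries of $V$. It is strongly continuous because $w$ is continuous.

If $V=\{0\}$, take $L(t)=0$. Otherwise, let $\tilde T(t)$ be the map on $Z$ induced by $T(t)$. It fixes $0$ and sends $w(s)$ to $w(s+t)$. By Lemma \ref{lem:affine}, it agrees with $U(t)$ on $K=\conv(\{0\}\cup w(\R))$. Apply Lemma \ref{lem:lin} to $K$ and put $L(t)=\tilde T(t)^\flat$. Then \eqref{eq:Lbound} follows from $L(t+h)-L(t)=(\tilde T(t+h)-\tilde T(t))^\flat$.

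If $u$ has precompact range, then $V$ lies in the canonical copy of $X$, and we apply Lemma \ref{lem:lin} to $T(t)$ itself. In this case $w(\R)$ is precompact, and $\sup_s\norm{w(s+t)-w(s+t')}=\norm{w(t)-w(t')}$. So the translates of $w$ are precompact in the supremum norm, that is, $w$ is almost periodic.
\end{proof}

\subsection{The zero--two law}
We first treat the case of a single frequency.

\begin{proposition}\label{prop:freq}
Let $L(t)$, $t\geq0$, be contractions of a uniformly convex space $W$. Suppose that there are $\omega>0$ and $a,b\in W$, not both zero, such that
\[
L(t)(a+ib)=e^{i\omega t}(a+ib)\qquad(t\geq0)
\]
in the complexification of $W$. Then $W$ has a $1$-complemented Euclidean plane, or there are $h_k>0$ with $h_k\to0$ and $\norm{L(t+h_k)-L(t)}=2$ for all $k$ and all $t\geq0$.
\end{proposition}
\begin{proof}
The restrictions of the $L(t)$ to $E=\lin\{a,b\}$ form a continuous semigroup of contractions with period $\tau=2\pi/\omega$. It extends to a periodic group of isometries of $E$, each of which is the restriction of some $L(t)$. Lemma \ref{lem:env} yields a contractive projection $Q$ onto a subspace $Y\supseteq E$ and a $\tau$-periodic $C_0$-group $G$ of isometries of $Y$, with $G(t)=QL(t)|_Y$ for $t\geq0$.

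For $k\geq0$, let $Y_k$ be the closed subspace of those $y\in Y$ for which there is a $y'\in Y$ with
\[
G(t)y=\cos(k\omega t)\,y+\sin(k\omega t)\,y'\qquad(t\in\R).
\]
By Fej\'er's theorem, the $Y_k$ span a dense subspace of $Y$. Also $Y_1\supseteq E\neq\{0\}$.

Suppose first that $Y_k\neq\{0\}$ for infinitely many $k$. For such $k\geq1$, put $h_k=\pi/(k\omega)$. Then $G(h_k)y=-y$ for $y\in Y_k$, and so
\[
2\norm y=\norm{G(t+h_k)y-G(t)y}\leq\norm{L(t+h_k)-L(t)}\,\norm y .
\]
This is the second alternative.

Otherwise there is a largest $m\geq1$ with $Y_m\neq\{0\}$. Consider the contraction
\[
Q'=\frac1{2m}\sum_{l=0}^{2m-1}(-1)^l\,G\Big(\frac{l\pi}{m\omega}\Big).
\]
For $0\leq k\leq m$, it acts on $Y_k$ as multiplication by $\frac1{2m}\sum_l(-e^{i\pi k/m})^l$. This number is $1$ for $k=m$ and $0$ for $k<m$. So $Q'Q$ is a contractive projection of $W$ onto $Y_m$. On $Y_m$, the operator $I=G(\pi/(2m\omega))$ satisfies $I^2=-\Id$, and all the operators $\cos\theta\,\Id+\sin\theta\,I$ are isometries. Thus $I$ makes $Y_m$ a complex Banach space with the same norm. A complex line in $Y_m$ is a Euclidean plane, and it is $1$-complemented in $Y_m$ by the complex Hahn--Banach theorem. Hence it is $1$-complemented in $W$.
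\end{proof}

\begin{theorem}[Zero--two law]\label{thm:02}
Let $\gamma(X)>1$. Let $T$ be a normalized semigroup on $X$, let $u(t)=T(t)x$ be a continuous orbit, and let $r>\norm x$. Then at least one of the following holds.
\begin{enumerate}
\item[$(0)$] $\lim_{t\to\infty}\norm{u(t+h)-u(t)}=0$ for all $h>0$.
\item[$(2)$] There are $h_k>0$ with $h_k\to0$ and $\Lip(T(t+h_k)-T(t);B_r)=2$ for all $k$ and all $t\geq0$.
\end{enumerate}
If $u$ has precompact range, it suffices to assume that $X$ has no $1$-complemented Euclidean plane.
\end{theorem}
\begin{proof}
Suppose that $(0)$ fails, and apply Proposition \ref{prop:limit} with $t_n=n$. Then $w$ is not constant, so $U$ is not the trivial group.

Complexify $V$ with the norm $\norm{a+ib}=\sup_\theta\norm{a\cos\theta+b\sin\theta}$, for which $U$ remains isometric. The spectrum of its generator lies in $i\R$ and is symmetric under conjugation. By Gelfand's theorem, a bounded $C_0$-group whose generator has no spectrum outside $\{0\}$ is trivial \cite[Chapter 4]{ABHN}. So the spectrum contains a point $i\omega$ with $\omega>0$. As a boundary point of the spectrum, $i\omega$ is an approximate eigenvalue. Hence there are unit vectors $a_n+ib_n$ with
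\[
\norm{U(t)(a_n+ib_n)-e^{i\omega t}(a_n+ib_n)}\to0\qquad\text{for every }t.
\]
Thus Proposition \ref{prop:freq} applies in $W=Z_\U$ to the vectors $[a_n],[b_n]$ and the contractions induced by the $L(t)$. By Lemma \ref{lem:gamma}, we have $\gamma(W)\geq\gamma(X)>1$. So the second alternative of that proposition holds, and \eqref{eq:Lbound} gives $(2)$.

If $u$ has precompact range, take $Z=X$. The nonconstant almost periodic function $w$ has a nonzero Bohr coefficient
\[
a+ib=\lim_{N\to\infty}\frac1{2N}\int_{-N}^Ne^{-i\omega s}w(s)\,ds
\]
with $\omega>0$. It satisfies $U(t)(a+ib)=e^{i\omega t}(a+ib)$. Now apply Proposition \ref{prop:freq} with $W=X$.
\end{proof}

\begin{theorem}\label{thm:conv}
Let $\gamma(X)>1$, for instance $X=L^p(\mu)$ with $1<p<\infty$ and $p\neq2$. Let $A$ be m-accretive with $A^{-1}0\neq\emptyset$, and suppose that $\mathcal S$ satisfies the gap condition. Then, for every $x\in\overline{\dom A}$,
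\[
\lim_{t\to\infty}\norm{S(t+h)x-S(t)x}=0\qquad(h>0),
\]
and $S(t)x$ converges weakly to a zero of $A$. The convergence is strong if the orbit is precompact or if $A$ is odd.
\end{theorem}
\begin{proof}
By \eqref{eq:ext}, the gap condition excludes alternative $(2)$ of Theorem \ref{thm:02}. So $(0)$ holds, and Lemma \ref{lem:tauber} applies. If $A$ is odd, then so is $S(1)$. By \cite{BBR}, the iterates of an odd nonexpansive self-map of a symmetric closed convex set in a uniformly convex space converge strongly at every point where the map is asymptotically regular. So $S(n)x$ converges strongly to a zero, and hence so does $S(t)x$.
\end{proof}

Linear operators are odd, so this contains Theorem \ref{thm:Gl}. Example \ref{ex:transport} shows that the gap condition cannot be omitted. For precompact orbits, the condition on the space is exact.

\begin{theorem}\label{thm:char}
For a uniformly convex and uniformly smooth space $X$, the following are equivalent.
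\begin{enumerate}[(i)]
\item $X$ has no $1$-complemented Euclidean plane.
\item Whenever $A$ is m-accretive on $X$ with $A^{-1}0\neq\emptyset$ and $\mathcal S$ satisfies the gap condition, every precompact orbit converges strongly to a zero of $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
The last part of Theorem \ref{thm:02} and Lemma \ref{lem:tauber} show that (i) implies (ii). The converse is Example \ref{ex:rot}.
\end{proof}

Even without the gap condition, precompact orbits in $L^p$ can fail to converge only in the manner of Example \ref{ex:transport}.

\begin{corollary}
Let $X=L^p(\mu)$ with $1<p<\infty$ and $p\neq2$, let $0\in A0$, and let $u(t)=S(t)x$ be a precompact orbit. Then there are a $1$-complemented subspace $Y$, a $C_0$-group $G$ of disjointness preserving linear isometries of $Y$, and $y\in Y$ such that $\norm{u(t)-G(t)y}\to0$.
\end{corollary}
\begin{proof}
Use Proposition \ref{prop:limit} with $Z=X$. As $w$ is almost periodic, each $U(t)$, $t\in\R$, is a strong limit of operators $U(s_n)$ with $s_n\geq0$. A weak operator cluster point of $L(s_n)$ is then a contraction of $X$ extending $U(t)$. Lemma \ref{lem:env} provides $Y$ and $G$, and linear isometries between subspaces of $L^p$ preserve disjointness \cite{Lam}. Put $y=\lim_\U w(-t_n)$. Then $G(t)y=T(t)y$ for $t\geq0$, so $\norm{u(t)-G(t)y}$ is nonincreasing. At $t=t_n$ it is at most $\norm{u(t_n)-w(0)}+\norm{w(-t_n)-y}$, which tends to $0$ along $\U$.
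\end{proof}

\subsection{Sequence spaces}
In $\ell^p$ we need no condition on the semigroup at all. The reason is that a contraction which preserves the norm of a vector can hardly change whether a given coordinate of that vector vanishes. For a space of the form $\R\oplus_pZ'$, write $e=(1,0)$, and write $\delta$ for the first coordinate functional. Note that $\langle e,Jv\rangle=0$ if and only if $\delta(v)=0$.

\begin{lemma}\label{lem:atom}
Let $Z=\R\oplus_pZ'$ be uniformly convex and uniformly smooth. Let $T$ be a contraction of $Z$ with $\delta(Te)\neq0$, and let $\norm{Tv}=\norm v$. If $p>2$, then $\delta(v)=0$ implies $\delta(Tv)=0$. If $p<2$, then $\delta(Tv)=0$ implies $\delta(v)=0$.
\end{lemma}
\begin{proof}
Let $p>2$ and $\delta(v)=0$, and put $\alpha=\delta(Tv)$ and $\beta=\delta(Te)$. For $\eps>0$,
\[
\norm{Tv+\eps Te}^p+\norm{Tv-\eps Te}^p\leq\norm{v+\eps e}^p+\norm{v-\eps e}^p=2\norm{Tv}^p+2\eps^p.
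\]
By convexity of the $p$-th power of the norm of $Z'$, this gives
\[
|\alpha+\eps\beta|^p+|\alpha-\eps\beta|^p-2|\alpha|^p\leq2\eps^p.
\]
If $\alpha\neq0$, the left side is $p(p-1)|\alpha|^{p-2}\beta^2\eps^2+o(\eps^2)$, which is impossible for small $\eps$.

Let $p<2$ and $\delta(Tv)=0$. We have $Z^*=\R\oplus_{p'}(Z')^*$ with $p'>2$, and the first coordinate on $Z^*$ is evaluation at $e$. By \eqref{eq:adj}, $T^*$ preserves the norm of $J(Tv)$, whose first coordinate vanishes. Also $(T^*\delta)(e)\neq0$. By the first case, the first coordinate of $T^*J(Tv)=Jv$ vanishes, and so $\delta(v)=0$.
\end{proof}

\begin{proposition}\label{prop:atom}
Let $X=\R\oplus_pX'$ with $1<p<\infty$ and $p\neq2$. Then every continuous orbit $u$ of a normalized semigroup on $X$ satisfies $\delta(u(t+h)-u(t))\to0$ as $t\to\infty$, for every $h>0$.
\end{proposition}
\begin{proof}
Take any sequence $t_n\to\infty$ and apply Proposition \ref{prop:limit}, so that $Z=\R\oplus_pX'_\U$. It suffices to show that $\delta U(h)=\delta$ on $V$ for all small $h>0$. Indeed, this then holds for all $h>0$, and it gives $\lim_\U\delta(u(t_n+h)-u(t_n))=0$. We may assume that $\delta|_V\neq0$. Let $Q$ and $Y$ be given by Lemma \ref{lem:env}.

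We first show that $\delta(Qe)\neq0$. By \eqref{eq:adj}, we have $\langle Qe,Jy\rangle=\langle e,Jy\rangle$ for $y\in Y$. Taking $y\in V$ with $\delta(y)\neq0$ shows that $Qe\neq0$. Taking $y=Qe$ gives $\langle e,J(Qe)\rangle=\norm{Qe}^2\neq0$, as required.

By Lemma \ref{lem:env}(ii), $L(h)Qe\to Qe$ as $h\to0$. So there is an $h_0>0$ with $\delta(L(h)Qe)\neq0$ for $0<h\leq h_0$. The contraction $L(h)Q$ agrees with the isometry $U(h)$ on $V$. By Lemma \ref{lem:atom}, the kernel of one of the functionals $\delta$ and $\delta U(h)$ on $V$ is contained in the kernel of the other. These functionals have the same nonzero norm. Therefore $\delta U(h)=c(h)\delta$ on $V$, where $c(h)=\pm1$. Finally, $c(h)=c(h/2)^2=1$.
\end{proof}

\begin{theorem}\label{thm:lp}
Let $1<p<\infty$ and $p\neq2$, and let $A$ be any m-accretive operator on $\ell^p$ with $A^{-1}0\neq\emptyset$. Then $S(t)x$ converges weakly to a zero of $A$ for every $x\in\overline{\dom A}$. The convergence is strong if the orbit is precompact, and in particular if $A$ has compact resolvents.
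\end{theorem}
\begin{proof}
Proposition \ref{prop:atom} applies to each coordinate, and the coordinate functionals span a dense subspace of the dual. Now use Lemma \ref{lem:tauber}.
\end{proof}

\begin{remark}
By Example \ref{ex:escape}, weak convergence cannot be improved to strong convergence in general. The retraction $R$ is essential, as the theorem fails for semigroups on arbitrary closed convex sets. Indeed, the identity $\sum_{k=0}^2\cos^4(\theta-k\pi/3)=9/8$ exhibits a Euclidean plane in $\ell^4$, and this plane can be rotated.
\end{remark}

\subsection{Almost-orbits}
Following Miyadera and Kobayasi \cite{MK}, an \emph{almost-orbit} of $\mathcal S$ is a continuous function $u:[0,\infty)\to C$ for which $\eta(s)=\sup_{t\geq0}\norm{u(t+s)-S(t)u(s)}$ tends to $0$ as $s\to\infty$. A standard argument gives the counterpart of Xu's theorem.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:conv} or Theorem \ref{thm:lp}, every almost-orbit converges weakly to a zero of $A$. If all orbits converge strongly, then so do all almost-orbits.
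\end{corollary}
\begin{proof}
Let $z_s\in A^{-1}0$ be the weak limit of $S(t)u(s)$. For $t\geq s$, the point $u(t)$ is within $\eta(s)$ of $S(t-s)u(s)$. Hence $\norm{z_s-z_{s'}}\leq\eta(s)+\eta(s')$, and $z_s$ converges in norm to a zero $z$ with $\norm{z_s-z}\leq\eta(s)$. So $u(t)-z$ is within $2\eta(s)$ of $S(t-s)u(s)-z_s$. Both claims follow on letting first $t$ and then $s$ tend to infinity.
\end{proof}

\section{Quantitative aspects of the above results}\label{sec:quant}

\subsection{Uniform rates of convergence}
We now identify what the convergence condition has to be replaced by if one wants rates with the uniformity obtained in \cite{PP}.

\begin{theorem}\label{thm:exact}
Let $\gamma(X)>1$, let $A$ be m-accretive with $A^{-1}0\neq\emptyset$, and suppose that $\mathcal S$ satisfies the gap condition. Then the following are equivalent.
\begin{enumerate}[(i)]
\item There is a function $\Phi:\N\times\N\to\N$ such that, for all $K\in\N$ and all $(x,v)\in A$ with $\norm x,\norm v\leq K$,
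\[
\forall k\in\N\ \forall t,t'\geq\Phi(K,k)\ \Big(\norm{S(t)x-S(t')x}\leq\frac1{k+1}\Big).
\]
\item $A$ is regular.
\end{enumerate}
In this case, every orbit and every almost-orbit converges strongly to a zero of $A$.
\end{theorem}
\begin{proof}
We may assume that $0\in A0$. Suppose that (i) holds. Given $K\geq1$ and $k$, put $t=\Phi(K,2k+1)$. Let $(x,v)\in A$ with $\norm x\leq K$ and $\norm v\leq1/(2(k+1)(t+1))$. Then $S(t)x$ is within $1/(2(k+1))$ of both $x$ and the limit of the orbit, which is a zero. This proves (ii). For the converse we need the following.

\smallskip\noindent\textbf{Claim:} $\sup_{0\leq h\leq1}\norm{S(t+h)x-S(t)x}\to0$ as $t\to\infty$, uniformly over $(x,v)\in A$ with $\norm x,\norm v\leq K$.

\smallskip\noindent\textbf{Proof of the claim:} Otherwise there are such pairs $(x_n,v_n)$, times $t_n\to\infty$, numbers $h_n\in[0,1]$ and an $\eps>0$ with $\norm{S(t_n+h_n)x_n-S(t_n)x_n}\geq\eps$. The maps $T(t)=S(t)R$ induce a normalized semigroup on $X_\U$, for which $\tilde u(t)=[S(t)x_n]$ is a $K$-Lipschitz orbit. Put $h=\lim_\U h_n$. Since $\norm{S(t+h_n)x_n-S(t)x_n}$ is nonincreasing in $t$, we have $\norm{\tilde u(t+h)-\tilde u(t)}\geq\eps$ for every $t$. As $\gamma(X_\U)>1$, alternative $(2)$ of Theorem \ref{thm:02} holds for the induced semigroup, with $r=K+1$. Hence it holds for $T$, which contradicts the gap condition by \eqref{eq:ext}.\hfill$\blacksquare$

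\smallskip
Now assume (ii), and put $y=S(t)x$. By the claim and Lemma \ref{lem:basic}, $\norm{y-J^A_1y}\to0$ uniformly. Since $(J^A_1y,\,y-J^A_1y)\in A$ and $\norm{J^A_1y}\leq K$, regularity gives $\norm{y-Py}\to0$ uniformly. As $Py$ is fixed by $\mathcal S$, we have $\norm{S(t')x-S(t'')x}\leq2\norm{y-Py}$ for $t',t''\geq t$. This proves (i).

Strong convergence extends from $\dom A$ to $C$ by nonexpansiveness, and then to almost-orbits by the preceding corollary.
\end{proof}

\subsection{An explicit rate in $L^p$}
The last proof gives no formula for $\Phi$. For Lipschitz operators on $X=L^p(\mu)$, where $1<p<\infty$ and $p\neq2$, a direct argument does. Put
\[
j(v)=|v|^{p-2}v,\qquad\kappa=2-2^{p-1},\qquad g(v,a)=\big(\kappa\,a\,j(v)-2^{p-1}|v|^p\big)_+\qquad(v,a\in\R).
\]
Accretivity in $L^p$ means that $\int(Ay-Ax)\,j(y-x)\,d\mu\geq0$. The assumption $p\neq2$ enters only through $\kappa\neq0$. The next lemma turns this integral inequality into pointwise information. Test functions of a similar kind are used for linear operators in \cite{MMP}.

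\begin{lemma}\label{lem:four}
Let $A$ be single-valued, accretive and $1$-Lipschitz on the closed ball of radius $2b$ about $0$. For $\norm x,\norm y\leq b$, put $v=y-x$ and $a=Ay-Ax$. Then
\[
\int g(v,a)\,d\mu\leq2\int a\,j(v)\,d\mu .
\]
\end{lemma}
\begin{proof}
Let $E$ be a measurable set and put $z_\pm=\frac12(x+y)\pm\frac12v1_E$. These functions lie pointwise between $x$ and $y$, so $\norm{z_\pm}\leq2b$. Moreover,
\[
y-z_+=z_--x=\tfrac12v1_{E^c},\qquad z_+-x=y-z_-=\tfrac12v1_{E^c}+v1_E .
\]
Add the accretivity inequalities for these four differences and multiply by $2^{p-1}$. This gives
\[
0\leq2\int_{E^c}a\,j(v)\,d\mu+2^{p-1}\int_E(a+Az_+-Az_-)\,j(v)\,d\mu .
\]
Since $z_+-z_-=v1_E$, H\"older's inequality gives $\int_E(Az_+-Az_-)j(v)\,d\mu\leq\int_E|v|^p\,d\mu$. Therefore
\[
\int_E\big(\kappa\,a\,j(v)-2^{p-1}|v|^p\big)\,d\mu\leq2\int a\,j(v)\,d\mu .
\]
Now let $E$ be the set on which the integrand on the left is positive.
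\end{proof}

\begin{lemma}\label{lem:cross}
There is a constant $c$, depending only on $p$, with the following property. Let $I=[\alpha,\beta]$ with $\beta-\alpha\geq1$, let $I^*=[\alpha-1,\beta+1]$, and let $\phi\in W^{2,p}(I^*)$. Then
\[
\int_I|\phi'|^p\leq\frac14\int_{I^*}|\phi''|^p+c\int_I\Gamma+c\,|\phi(\beta)-\phi(\alpha)|^p,
\]
where
\[
\Gamma(t)=\int_{I^*}g\big(\phi(t')-\phi(t),\,\phi'(t)-\phi'(t')\big)\,dt'.
\]
\end{lemma}
\begin{proof}
Let $0<s\leq\min\{1,|\kappa|/(3\cdot2^p)\}$, to be fixed below. For $t\in I$ put
\[
\sigma(t)=\int_{t-s}^{t+s}|\phi''|,\qquad H(t)=\max\Big\{2\sigma(t),\ \frac2s\Big(\frac{2p\,\Gamma(t)}{|\kappa|}\Big)^{1/p}\Big\}.
\]

\noindent\textbf{Claim:} If $t_1,t_2\in I$, $\phi(t_1)=\phi(t_2)$ and $\phi'(t_1)\phi'(t_2)\leq0$, then $|\phi'(t_1)|\leq\max\{H(t_1),H(t_2)\}$.

\smallskip\noindent\textbf{Proof of the claim:} Put $m=|\phi'(t_1)|$. We may assume that $m>2\sigma(t_1)$. For $|t'-t_1|\leq s$, the derivative $\phi'(t')$ then has the sign of $\phi'(t_1)$, and $m/2\leq|\phi'(t')|\leq3m/2$. Put $v=\phi(t')-\phi(t_2)$ and $a=\phi'(t_2)-\phi'(t')$. On this interval $a$ has constant sign and $|a|\geq m/2$, while $v$ changes sign at $t_1$ and
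\[
\tfrac m2|t'-t_1|\leq|v|\leq\tfrac{3m}2s .
\]
So $\kappa av>0$ on one side of $t_1$. By the choice of $s$, we also have $2^p|v|\leq|\kappa||a|$. On that side, therefore, $g(v,a)\geq\frac12|\kappa||a||v|^{p-1}$. Consequently
\[
\Gamma(t_2)\geq\frac{|\kappa|}2\cdot\frac m2\int_0^s\Big(\frac{m\tau}2\Big)^{p-1}d\tau=\frac{|\kappa|}{2p}\Big(\frac{ms}2\Big)^p,
\]
which gives $m\leq H(t_2)$.\hfill$\blacksquare$

\smallskip
Since $\phi\in C^1$, almost every $y\in\R$ is a regular value different from $\phi(\alpha)$ and $\phi(\beta)$. For such $y$, the set $I\cap\phi^{-1}(y)$ is finite, and the signs of $\phi'$ alternate along it. Group its points into consecutive pairs. One point is left over only if $y$ lies between $\phi(\alpha)$ and $\phi(\beta)$. By the claim, each pair $t_1,t_2$ satisfies
\[
|\phi'(t_1)|^{p-1}+|\phi'(t_2)|^{p-1}\leq2\big(H(t_1)^{p-1}+H(t_2)^{p-1}\big).
\]
Put $\Delta=|\phi(\beta)-\phi(\alpha)|$. The area formula $\int_If|\phi'|=\int_\R\sum_{t\in I\cap\phi^{-1}(y)}f(t)\,dy$ now gives
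\[
\int_I|\phi'|^p\leq2\int_IH^{p-1}|\phi'|+\Delta\sup_I|\phi'|^{p-1}.
\]
Write $N_1=\norm{\phi'}_{L^p(I)}$ and $N_2=\norm{\phi''}_{L^p(I^*)}$. Every point of $I$ lies in a subinterval of length one, so $\sup_I|\phi'|\leq N_1+N_2$. By Young's inequality there is a $c_1$, depending only on $p$, with
\[
N_1^p\leq\tfrac12N_1^p+\tfrac1{16}N_2^p+c_1\int_IH^p+c_1\Delta^p .
\]
Since $\norm\sigma_{L^p(I)}\leq2sN_2$, we have
\[
\int_IH^p\leq(4s)^pN_2^p+\Big(\frac2s\Big)^p\frac{2p}{|\kappa|}\int_I\Gamma .
\]
Choosing $s$ with $c_1(4s)^p\leq\frac1{16}$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:rate}
For $1<p<\infty$ with $p\neq2$, there is a constant $c_p$ with the following property. Let $A$ be an m-accretive operator on a space $L^p(\mu)$ with a zero $z$. Suppose that $A$ is single-valued and $L$-Lipschitz on the closed ball of radius $2b$ about $z$, where $L,b>0$. Then, for all $x$ with $\norm{x-z}\leq b$,
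\[
\norm{AS(t)x}\leq c_p\,\frac{Lb}{(Lt)^{1/(2p)}}\qquad(t>0).
\]
\end{theorem}
\begin{proof}
After translating and rescaling time, we may assume that $z=0$ and $L=1$. The orbit $u(t)=S(t)x$ is the classical solution of $u'=-Au$, and $\norm{u(t)}\leq b$. The function $q(t)=\norm{u'(t)}$ is nonincreasing, with $q(0)\leq b$. Also, $u'$ is Lipschitz, so $u''$ exists almost everywhere and $\norm{u''(t)}\leq q(t)$.

The orbit is supported on a $\sigma$-finite part of the measure space. Choose a jointly measurable representative of $u''$ and integrate it twice in time. This yields functions $\phi_\xi\in W^{2,p}_{\mathrm{loc}}[0,\infty)$, for almost every point $\xi$, such that $\phi_\xi(t)$, $\phi_\xi'(t)$ and $\phi_\xi''(t)$ represent $u(t)$, $u'(t)$ and $u''(t)$. Put
\[
D(t,t')=\int\big(Au(t')-Au(t)\big)\,j\big(u(t')-u(t)\big)\,d\mu\geq0 .
\]
This function is symmetric, and $\frac d{dt}\norm{u(t+h)-u(t)}^p=-pD(t,t+h)$. Hence
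\begin{equation}\label{eq:diss}
\int_0^\infty D(t,t+h)\,dt\leq\frac{(2b)^p}p\qquad(h\geq0).
\end{equation}

Let $N\geq2$ be an integer, and put $I_k=[1+kN,\,1+(k+1)N]$ for $0\leq k<N$. Apply Lemma \ref{lem:cross} to $\phi_\xi$ on each $I_k$, integrate over $\xi$, and sum over $k$. The intervals $I_k^*$ lie in $[0,N^2+2]$, and almost every point belongs to at most two of them. The rectangles $I_k\times I_k^*$ do not overlap, and they lie in the strip $|t-t'|\leq N+1$. By Lemma \ref{lem:four} and \eqref{eq:diss},
\begin{align*}
\int_1^{N^2+1}q^p&\leq\frac12\int_0^{N^2+2}q^p+2c\iint_{\substack{t,t'\geq0\\|t-t'|\leq N+1}}D(t,t')\,dt\,dt'+cN(2b)^p\\
&\leq\frac12\int_1^{N^2+1}q^p+b^p+c\Big(\frac{4(N+1)}p+N\Big)(2b)^p .
\end{align*}
As $q$ is nonincreasing, we obtain $N^2q(N^2+1)^p\leq c'Nb^p$, where $c'$ depends only on $p$. For $t\geq5$, take $N=\lfloor\sqrt{t-1}\rfloor\geq\sqrt t/3$. This gives $q(t)\leq(3c')^{1/p}\,b\,t^{-1/(2p)}$. For $t<5$, use $q(t)\leq b$.
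\end{proof}

\begin{corollary}
In the situation of Theorem \ref{thm:rate}, let $\Theta$ be a modulus of regularity for $A$, and let $K\in\N$ satisfy $K\geq\norm z+b$. Then
\[
\forall k\in\N\ \forall t,t'\geq\frac1L\Big(c_pLb\,\big(\Theta(K,2k+1)+1\big)\Big)^{2p}\ \Big(\norm{S(t)x-S(t')x}\leq\frac1{k+1}\Big).
\]
\end{corollary}
\begin{proof}
At the stated time, Theorem \ref{thm:rate} and the definition of $\Theta$ place the orbit within $1/(2(k+1))$ of a zero. Its distance to that zero does not increase afterwards.
\end{proof}

\begin{remark}
The constant $c_p$ can be read off from the proofs. The exponent $1/(2p)$ cannot be replaced by one larger than $1/2$. Indeed, if $A=\Id-T$ for the shift $T$ on $\ell^p(\mathbb Z)$, then the spectral radius of $Ae^{-tA}$ is of order $t^{-1/2}$. We do not know the optimal exponent. We also do not know whether Theorem \ref{thm:char} holds in all Banach spaces, since uniform convexity is used in Lemmas \ref{lem:affine} and \ref{lem:env}.
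\end{remark}

\end{document}
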